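\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\act}{\mathbb{A}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{The Legendre transform as a chain isomorphism\\ for the Floer complex of cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a uniformly convex Hamiltonian, quadratic at infinity, on the cotangent bundle of a closed orientable manifold $M$. Abbondandolo and Schwarz constructed chain isomorphisms $\Phi$ and $\Psi$ between the Floer complex of $H$ and the Morse complex of the Lagrangian action. These maps agree with the Legendre transform up to terms of lower action, and they are mutually inverse up to a chain homotopy. We remove both error terms. If $\dim M\geq 3$ and the flow of $H$ is complete, then for every Morse--Smale pseudo-gradient there is an almost complex structure for which $\Psi$ is exactly the Legendre transform and $\Phi=\Psi^{-1}$, at all action levels. More generally, the lower order part of $\Psi$ and the chain homotopy can be prescribed arbitrarily and independently. Below any given action level this holds for $\dim M\geq 2$, without completeness. Both bounds on the dimension are sharp. The almost complex structures which are needed have no uniform bounds at infinity, and compactness comes from an $L^\infty$ estimate for a differential inclusion.
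\end{abstract}

\section*{Introduction}

Let $(M,g)$ be a closed oriented Riemannian manifold of dimension $n$, and let $\pi:T^*M\to M$ be its cotangent bundle, with $\lambda=p\,dq$ and $\omega=d\lambda$. Throughout the paper $H\in C^\infty(\T\times T^*M)$ satisfies the hypotheses of \cite{as15}: its one-periodic orbits are non-degenerate, and
\begin{equation}\label{hyp}
\langle p,d_pH\rangle-H\geq h_0|p|^2-h_1,\quad |\nabla_pH|\leq h_1(1+|p|),\quad |\nabla_qH|\leq h_1(1+|p|^2),\quad d_{pp}H\geq h_0
\end{equation}
for some $h_0,h_1>0$. We denote by $\act$ the Hamiltonian action and by $\mathbb S$ the action of the Legendre-dual Lagrangian on $H^1(\T,M)$.

Two chain complexes are attached to $H$. The Floer complex $(F_*,\partial^F)$ is generated by the one-periodic orbits. Its boundary counts solutions of
\begin{equation}\label{floer}
\partial_su+J(t,u)\bigl(\partial_tu-X_H(t,u)\bigr)=0,
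\end{equation}
so it depends on the almost complex structure $J$. The Morse complex $(M_*,\partial^M)$ is generated by the critical points of $\mathbb S$ and depends on a Morse--Smale negative pseudo-gradient $G$. We take pseudo-gradients, orientations and the system of local integer coefficients as in \cite[Sections 3--5]{as15}. The Legendre transform gives a bijection $x\mapsto q_x:=\pi\circ x$ between the two sets of generators, which preserves the action and the index $\mu$. In general it is not a chain map.

By counting half-cylinders, Abbondandolo and Schwarz defined chain maps $\Phi:M_*\to F_*$ in \cite{as06,as14} and $\Psi:F_*\to M_*$ in \cite{as15}. Call a homomorphism \emph{lowering} if it maps each generator to a combination of generators having the same free homotopy class and strictly smaller action. The main theorem of \cite{as15} says that, for generic data with $J$ close to the Levi-Civita structure $J_g$,
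\begin{equation}\label{AS}
\Psi=\mathcal L+U,\qquad \Psi\Phi=I+\partial^MP+P\partial^M .
\end{equation}
Here $\mathcal L x=\pm q_x$ is the Legendre transform, with signs which do not depend on $J$. The maps $U$ and $P$ are lowering, and $P$ counts cylinders of finite length. The pair $(U,P)$ determines $\Psi$, $\Phi$ and $\partial^F=\Psi^{-1}\partial^M\Psi$.

The aim of this paper is to make $U$ and $P$ vanish, and more generally to find all the pairs $(U,P)$ which occur. We keep the definitions of all the maps, and use one and the same $J$ in all of them. We allow every smooth time-periodic compatible $J$ for which the relevant spaces of maps are $C^0$-bounded and transversally cut out. Such a $J$ is called \emph{admissible} and \emph{regular} (Definition \ref{adm}), and it still satisfies (\ref{AS}).

\begin{thm*}
Let $H$ be as above and let $G$ be any Morse--Smale negative pseudo-gradient of $\mathbb S$. Let $U_0:F_*\to M_*$ and $P_0:M_*\to M_{*+1}$ be arbitrary lowering homomorphisms.
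\begin{enumerate}
\item If $n\geq3$ and the flow of $H$ is complete, there is an admissible regular $J$ such that
\[
\Psi=\mathcal L+U_0\qquad\mbox{and}\qquad P=P_0 .
\]
\item If $n\geq2$, then for every $A_0\in\R$ there is an admissible regular $J$ such that these identities hold on the generators of action at most $A_0$.
\item Statement (i) is false for $n=2$, and statement (ii) is false for $n=1$.
\end{enumerate}
\end{thm*}

The flow is complete whenever $|\partial_tH|\leq C(1+|p|^2)$, for instance for all electromagnetic Hamiltonians. The choice $U_0=0$, $P_0=0$ gives the strict form of the theorem of Abbondandolo and Schwarz.

\begin{cor*}
If $n\geq3$ and the flow of $H$ is complete, then for every $G$ there is an admissible regular $J$ such that
\[
\Psi=\mathcal L,\qquad \Phi=\mathcal L^{-1},\qquad \mathcal L\,\partial^F=\partial^M\mathcal L .
\]
For $n\geq2$, and without completeness, the same holds below any given action level.
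\end{cor*}

Thus every Morse complex of $\mathbb S$ is a Floer complex of $H$, with the same boundary matrix. The roles of $J$ and $G$ cannot be exchanged (Remark \ref{quant}). We do not know whether completeness can be dropped from (i), nor whether the Corollary holds at all action levels when $n\leq2$.

The closest earlier result, besides \cite{as15}, is due to D.~Salamon and J.~Weber \cite{sw06}. For $H=|p|^2/2+V$, below a fixed action level and for a rescaled Levi-Civita structure, they identify the Floer complex with the complex of the heat flow. There the flow cannot be prescribed, the rescaling depends on the level, and $\Phi$ and $\Psi$ do not appear. Later work gives a filtered chain isomorphism for linear Hamiltonians \cite{cho}, a Morse complex for $\act$ itself \cite{ast}, and a spectral version of the homology isomorphism \cite{bla}. On closed aspherical manifolds, the isomorphism type of the Floer complex is independent of $J$ by \cite{cr03}. To our knowledge, none of these works controls the lower order terms in (\ref{AS}).

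Our model is Smale's basis theorem \cite[Theorem 7.6]{mil65}, together with Floer's description of bifurcations \cite{flo88}. A coefficient of $U$ jumps when $J$ meets a cylinder of virtual dimension $-1$, and a coefficient of $P$ jumps when $J$ meets a half-cylinder of virtual dimension $-1$. In Section \ref{secrib} we construct one-parameter families of such maps, which we call ribbons, by oscillations in the manner of Nash and Gromov \cite{nas54,gro86}. In Section \ref{secone} we show that a small perturbation near a ribbon gives the corresponding coefficient any value.

Statement (i) needs infinitely many ribbons of arbitrarily small energy, so the known $L^\infty$ estimates do not apply. We first let the ribbons act as infinitely thin defects, along which (\ref{floer}) is replaced by a differential inclusion, and we bound all solutions of this inclusion (Section \ref{secest}). Then we thicken the defects one at a time (Section \ref{secproof}). Statement (iii) is proved in Section \ref{seclow}.

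\section{The spaces of maps}

\paragraph{Notation.} Our signs are those of \cite{as15}: $\omega(X_H,\cdot)=-dH$ and $g_J=\omega(J\cdot,\cdot)$. A \emph{structure} is a smooth compatible almost complex structure depending on $t\in\T$. Norms, angles and exponential maps refer to $J_g$ unless otherwise indicated. Put $\rho=1+|p|^2/2$ and $\ell=\lambda(X_H)-H$. Then, for some $c,C>0$,
\begin{equation}\label{basic}
d\rho\circ J_g=\lambda,\qquad c\rho-C\leq\ell\leq C\rho,\qquad |d\rho(X_H)|\leq C\rho^{3/2}.
\end{equation}
For a map $u(s,t)$ into $T^*M$ set
\[
w_u=\partial_tu-X_H(t,u),\qquad a_u=\lambda(\partial_tu)-H(t,u),\qquad e_u=\omega(w_u,\partial_su).
\]
Then $\act(u(s,\cdot))=\int_\T a_u\,dt$ and
\begin{equation}\label{stokes}
e_u=\partial_t\bigl(\lambda(\partial_su)\bigr)-\partial_sa_u .
\end{equation}
Solutions of (\ref{floer}) are called \emph{$J$-solutions}. They satisfy $w_u=J\partial_su$ and $e_u=|\partial_su|_J^2$. The \emph{trace} of $u$ is the image of $(s,t)\mapsto(t,u(s,t))$. A loop $(q,p)$ is \emph{Legendre} if $q'=d_pH(t,q,p)$.

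\paragraph{Pairs.} A \emph{pair} $(x,y)$ consists of freely homotopic one-periodic orbits with $\act(x)>\act(y)$. We set $d=\mu(x)-\mu(y)$. Four spaces of $J$-solutions belong to a pair:
\begin{center}
\begin{tabular}{lllll}
 & $s$ ranges in & left end & right end & virtual dimension\\ \hline
$\M_\partial(x,y)$ & $\R$, modulo translations & $x$ & $y$ & $d-1$\\
$\M_\Phi(x,y)$ & $[0,\infty)$ & (L) & $y$ & $d$\\
$\M_\Psi(x,y)$ & $(-\infty,0]$ & $x$ & (R) & $d$\\
$\M_P(x,y)$ & $[0,\sigma]$, with $\sigma>0$ free & (L) & (R) & $d+1$
\end{tabular}
\end{center}
Condition (L) says that the boundary loop projects into $W^u(q_x)$. Condition (R) says that it is Legendre and projects into $W^s(q_y)$. We call a space \emph{essential} if its virtual dimension is at most one. The signed counts of the zero-dimensional spaces are the coefficients of $\partial^F$, $\Phi$, $\Psi$ and $P$.

Only finitely many orbits lie below a given action level. We list the orbits by non-decreasing action. We list the pairs by increasing position of $x$ and, for equal $x$, by decreasing position of $y$, and we write $(x_j,y_j)$ for the $j$-th pair. Then every other pair which can occur in a broken trajectory from $x_j$ to $y_j$ comes before the $j$-th one.

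We use the Fredholm theory and the following facts from \cite{as06,as14,as15} and \cite{flo88,fh93}.
\begin{itemize}
\item[(F1)] One has $\act(z)\leq\mathbb S(\pi\circ z)$, with equality exactly for Legendre loops. Hence the analogous spaces for orbits $x,y$ which do not form a pair contain only stationary solutions, with $x=y$. The spaces of a pair contain no stationary solutions. Stationary half-cylinders are regular for every $J$, and they contribute $\mathcal L$ to $\Psi$ and $\mathcal L^{-1}$ to $\Phi$.
\item[(F2)] Let $J_\nu\to J$ in $C^\infty_{\rm loc}$. A sequence of $J_\nu$-solutions in one of these spaces, with values in a compact set and length bounded away from zero, subconverges to a chain of $J$-solutions and flow lines of $G$.
\item[(F3)] Near a chain of regular components, all solutions for nearby structures are regular. A once broken chain of rigid regular components is the end of exactly one branch of the corresponding one-dimensional space, with the product orientation up to a universal sign. The same holds for paths of structures, where one component need only be regular for the parametrized problem.
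\end{itemize}

\begin{defn}\label{adm}
A structure is \emph{admissible} if the elements of each essential space take values in a common compact set. It is \emph{regular for a pair} if the essential spaces of this pair are transversally cut out, and \emph{regular} if it is so for all pairs.
\end{defn}

\begin{lem}\label{short}
Let $(x,y)$ be a pair with $d\leq0$ and let $\Gamma$ be a positive continuous function on $\T\times T^*M$. There is $\sigma_0>0$ such that, whenever $g_J\leq\Gamma g_{J_g}$, all elements of $\M_P(x,y)$ have $\sigma\geq\sigma_0$.
\end{lem}

\begin{proof}
By compatibility we also have $g_J\geq\Gamma^{-1}g_{J_g}$. Suppose that $\sigma_\nu\to0$, and let $\gamma_\nu^0,\gamma_\nu^1$ be the projections of the two boundary loops of $u_\nu$. By (F1), $\mathbb S(\gamma^1_\nu)\leq\mathbb S(\gamma^0_\nu)\leq\act(x)$, the energy is bounded, and so is $\int\rho(u_\nu(\sigma_\nu,t))\,dt$. The $g_{J_\nu}$-length of $u_\nu(\cdot,t)$ tends to zero in $L^2(\T)$. Hence $\mathrm{dist}(\gamma^0_\nu,\gamma^1_\nu)\to0$ in measure.

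The set $W^u(q_x)$ is relatively compact \cite{am06}. So along a subsequence $\gamma_\nu^0\to\gamma$ in $H^1$ and $\gamma_\nu^1\to\gamma$ weakly, with $\limsup\mathbb S(\gamma_\nu^1)\leq\mathbb S(\gamma)$. Since the Lagrangian is strictly convex and of quadratic growth, the second convergence is strong too. Thus $\gamma$ lies in the closures of $W^u(q_x)$ and $W^s(q_y)$. This gives a broken flow line from $q_x$ to $q_y$, which contradicts $d\leq0$.
\end{proof}

By (F1)--(F3) and Lemma \ref{short}, the cobordism arguments of \cite{as15} prove (\ref{AS}) for every admissible regular $J$. We record two more consequences, valid as long as the solutions stay in a fixed compact set.
\begin{itemize}
\item[(S1)] Regularity for the first $m$ pairs, and the corresponding counts, are stable under $C^\infty$-small changes of $J$.
\item[(S2)] Let $J$ be regular for the first $m-1$ pairs, and take the essential spaces of the $m$-th pair in the order $\partial,\Phi,\Psi,P$. The non-regular elements of each of them form a compact set, once the preceding ones are regular.
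\end{itemize}

\section{Uniform estimates for a differential inclusion}\label{secest}

An \emph{error field} $\K$ assigns to each $(t,z)\in\T\times T^*M$ a convex set $\K(t,z)\subset T_zT^*M$ containing $0$. We require that $\K$ is locally bounded, has closed graph, and that for some $c_1,C_1>0$ all its vectors satisfy
\begin{equation}\label{err}
c_1\rho-C_1\leq\ell+d\rho(\xi)\leq C_1\rho,\qquad |\lambda(\xi)|\leq C_1\rho^{3/2}.
\end{equation}
For $A\geq1$, let $\CC_A(J,\K)$ be the set of continuous maps $u:I\times\T\to T^*M$ with the following properties. The interval $I$ is closed and has length at least $1/A$, the image of $u$ is relatively compact, $u$ is of class $H^1$ on compact subcylinders, and:
\begin{itemize}
\item[(a)] $\partial_su+Jw_u\in\K(t,u)$ almost everywhere;
\item[(b)] $e_u\geq0$, $\iint e_u\leq A$, and $\int_\T a_u\,dt\leq A$ for almost every $s$;
\item[(c)] each boundary loop projects to a loop $\gamma\in H^1$ with $\|\gamma'\|_{L^2}\leq A$, and at a finite right end $\int_\T\rho(u)\,dt\leq A$.
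\end{itemize}
Let $R_A(J,\K)$ be the supremum of $\rho\circ u$ over this set. By (F1), the elements of the spaces of a given pair which have length at least $\sigma_0$ belong to $\CC_A(J,0)$, with $A$ independent of $J$. Where $u$ lies in a compact set, (a) implies
\begin{equation}\label{grad}
|\nabla u|^2\leq C(1+e_u),
\end{equation}
with $C$ depending on bounds for $J$ and $\K$ on that set. We embed $M$ isometrically in some $\R^N$, so that $T^*M\subset\R^{2N}$ and $\lambda=p\cdot dq$.

\paragraph{The $L^\infty$ estimate.} The next proof combines a differential inequality for the mean of $\rho$, similar to one in \cite{bo09}, with Moser's iteration \cite{mos60}.

\begin{prop}\label{linfty}
Let $K$ be a compact set. Then $R_A(J,\K)$ is bounded uniformly over any uniformly bounded family of structures which equal $J_g$ outside $K$.
\end{prop}

\begin{proof}
Put $\varrho=\rho\circ u$, $F_1=\partial_s\varrho+a_u$ and $F_2=\partial_t\varrho-\lambda(\partial_su)$. Outside $u^{-1}(K)$ we get from (\ref{basic}), with $\xi=\partial_su+J_gw_u$,
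\[
F_1=\ell+d\rho(\xi),\qquad F_2=d\rho(X_H)-\lambda(\xi).
\]
So there $F_1\geq c_1\varrho-C$ and $|F|\leq C\varrho^{3/2}$. On $u^{-1}(K)$ we have $|F_1|\leq C(1+e_u)$ by (\ref{grad}). Hence $m(s)=\int_\T\varrho\,dt$ satisfies
\[
m'\geq c_1m-C-C\int_\T e_u\,dt .
\]
We integrate this backwards from the right end of $I$, using (c) if this end is finite and the boundedness of $u$ otherwise. We find $m\leq C$.

Now multiply (\ref{stokes}) by a bounded function $\psi\geq0$ of class $H^1$ and integrate by parts. On the boundary $a_u=p\cdot\gamma'-H$, and the formula is justified by approximating $q-\gamma$ with maps which vanish near the boundary. Since $e_u\geq0$,
\[
\iint\nabla\psi\cdot\nabla\varrho\leq\iint|\nabla\psi|\,|F|+C\int_{\partial I\times\T}\psi\,\varrho\,(1+|\gamma'|).
\]
Fix $\rho_0$ with $K\subset\{\rho<\rho_0\}$. Put $h=\max(\varrho,\rho_0)$ and $\chi=e^{-|s-s_0|}$, and take $\psi=\chi^2(h^{2\beta-1}-\rho_0^{2\beta-1})$ with $\beta\geq1$. All the integrals converge by (\ref{grad}). Young's inequality gives, for $\varphi=\chi h^\beta$,
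\[
\|\varphi\|_{H^1}^2\leq C\beta^2\Bigl(\iint h\varphi^2+\int_{\partial I\times\T}(1+|\gamma'|)\varphi^2\Bigr).
\]
Since $m\leq C$, the first integral is at most $C\int_I\|\varphi(s,\cdot)\|_\infty^2\,ds\leq C\|\varphi\|_{L^2}\|\varphi\|_{H^1}$. By (c), the second one is at most $C\|\varphi\|^2_{L^4(\partial I\times\T)}\leq C\|\varphi\|_{L^2}^{1/2}\|\varphi\|_{H^1}^{3/2}$. Therefore
\[
\|\varphi\|_{L^4}\leq C\|\varphi\|_{H^1}\leq C\beta^4\|\varphi\|_{L^2}.
\]
Let $N_r$ be the supremum of the $L^r$ norms of $h$ over subcylinders of length at most one. We have shown that $N_{4\beta}\leq(C\beta^4)^{1/\beta}N_{2\beta}$. Taking $\beta=1,2,4,\dots$ we obtain
\[
\sup h\leq CN_2\leq C(\sup h)^{1/2}N_1^{1/2},
\]
and $N_1$ is bounded because $m$ is.
\end{proof}

\paragraph{Weak limits.} We must also pass to the limit along structures which do not converge.

\begin{lem}\label{weak}
Let $u_\nu\in\CC_A(J_\nu,\K)$ take values in a compact set on which the $J_\nu$ are uniformly bounded, and assume that $0\in I_\nu$. Along a subsequence the intervals converge, and $u_\nu$ converges locally uniformly and weakly in $H^1_{\rm loc}$ to a map $u$ which satisfies (b) and (c). Moreover $e_{u_\nu}\to e_u$ as distributions. If $J_\nu\to J$ locally uniformly on an open set, then $u$ satisfies (a) on the preimage of this set.
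\end{lem}

\begin{proof}
By (\ref{grad}) the sequence is bounded in $H^1_{\rm loc}$. We claim that it is equicontinuous up to the boundary. Near a boundary circle put $f=(q-\gamma(t),p)$, and extend the first component oddly and the second one evenly across the circle. In the interior take $\gamma=0$. In both cases (\ref{grad}) gives
\[
|\nabla f|^2\leq C\bigl(1+|\gamma'(t)|^2+\omega_0(\partial_tf,\partial_sf)\bigr),
\]
where $\omega_0$ is the symplectic form of $\R^{2N}$. Let $D(r)$ be the Dirichlet integral of $f$ on a small disc of radius $r$. Stokes' theorem and Wirtinger's inequality yield $D(r)\leq CrD'(r)+Cr$. Hence $D(r)\leq Cr^{2\alpha}$ for some $\alpha>0$, and Morrey's lemma gives a uniform H\"older bound.

So we can pass to a limit $u$. By (\ref{stokes}), $e_u$ is the divergence of an expression which is affine in $\nabla u$, so $e_{u_\nu}\to e_u$. Properties (b) and (c) follow. Finally, where $J_\nu\to J$, the vectors $\partial_su_\nu+J_\nu w_{u_\nu}$ converge weakly to $\partial_su+Jw_u$, and their distance from the closed convex set $\K(t,u)$ tends to zero pointwise. This gives (a).
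\end{proof}

We apply this after translating $u_\nu$ so that $\rho\circ u_\nu$ is almost maximal on $\{0\}\times\T$. With Proposition \ref{linfty}, it shows that if $J_\nu\to J$ uniformly and all these structures equal $J_g$ outside one compact set, then
\begin{equation}\label{usc}
\limsup R_A(J_\nu,\K)\leq R_A(J,\K).
\end{equation}

\section{Ribbons}\label{secrib}

From now on until Section \ref{seclow} we assume that $n\geq2$.

\paragraph{Bridges.} A \emph{bridge} is a smooth map $b$ from a compact annulus $[s_0,s_1]\times\T$ to $T^*M$ such that
\begin{equation}\label{br}
e_b>0,\qquad |\partial_sb|<1,\qquad e_b\,|\partial_sb|<|\mathsf n|^2,
\end{equation}
where $\mathsf n$ is the component of $\partial_sb$ orthogonal to $w_b$. A $J_g$-solution with $0<|\partial_sb|<1$ is a bridge. A loop $z$ is \emph{$(C,r)$-controlled} if
\[
\rho(z)>r,\qquad C^{-1}\rho(z)<a_z<C\rho(z),\qquad |d\rho(z')|<C\rho(z)^{3/2}.
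\]
All these conditions are $C^1$-open.

\begin{lem}\label{bridge}
Let $b^-$ and $b^+$ be $J_g$-solutions with $0<|\partial_sb^\pm|<1$, each defined near a circle $\{s^\pm\}\times\T$. Assume that the loops $z^\pm=b^\pm(s^\pm,\cdot)$ are freely homotopic and that $\act(z^-)>\act(z^+)$. Then there is a bridge which, up to translations, begins with the germ of $b^-$ and ends with the germ of $b^+$. If $n\geq3$ and $z^\pm$ are $(C,r)$-controlled with $r\geq12$, all the loops of the bridge can be taken $(C^3,r/6)$-controlled.
\end{lem}

\begin{proof}
We use the following consequence of Stokes' theorem. Let $\zeta=\cos\phi\,\zeta_1+\sin\phi\,\zeta_2$ and $\Theta=\exp_z(\eps\zeta+\eps^2\zeta_3)$, where $\zeta_3$ is $2\pi$-periodic in $\phi$. Then, smoothly in any parameters,
\begin{equation}\label{osc}
\frac1{2\pi}\int_0^{2\pi}\lambda(\partial_\phi\Theta)\,d\phi=\frac{\eps^2}2\,d\lambda(\zeta_1,\zeta_2)+O(\eps^3).
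\end{equation}
We take $\eps^{-2}\in2\pi\mathbb N$. Recall also that complex vector bundles over an annulus are trivial.

\emph{Step 1. There is an annulus $z$ with the given germs such that $\frac d{ds}\act(z(s,\cdot))<0$, and which is controlled in the second case.}

In the first case take any annulus $z$ with these germs, and a function $\bar a(s)$ with negative derivative which equals $\act(z(s,\cdot))$ near the ends. Choose vector fields $\zeta_1,\zeta_2$ along $z$, vanishing near the ends, with $\frac12\omega(\zeta_1,\zeta_2)=\bar a-\act(z(s,\cdot))$. By (\ref{osc}), the action of the loops $\exp_z(\eps\zeta)|_{\phi=t/\eps^2}$ tends to $\bar a$ in $C^1$, because the oscillating terms integrate to $O(\eps)$.

In the second case we first choose the functions $\rho\circ z$ and $a_z$. Put $\varrho^\pm=\rho\circ z^\pm$ and
\[
\varrho^\pm_\tau=\bigl((\varrho^\pm)^{-1/2}+\tau\bigr)^{-2},\qquad \tau\in[0,\infty].
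\]
For $s\in[0,1]$ let $\varrho(s,\cdot)=\varrho^-_{\tau^-}+\varrho^+_{\tau^+}$, where $\tau^\pm$ are such that the two terms have integrals $(1-s)\int\varrho^-$ and $s\int\varrho^+$. Then $|\partial_t\varrho|<C\varrho^{3/2}$. One of the two terms has integral larger than $r/2$, so its parameter is less than $\sqrt{2/r}$, and hence $\varrho>r/6$. Let
\[
a=k(s)\Bigl((1-s)\frac{a_{z^-}}{\varrho^-}+s\frac{a_{z^+}}{\varrho^+}\Bigr)\varrho,
\]
where $k(s)$ is such that $\int a\,dt=(1-s)\act(z^-)+s\act(z^+)$. Then $C^{-3}\varrho<a<C^3\varrho$. Applying this to loops of $b^\pm$ close to $z^\pm$, attaching collars and smoothing, we may assume that $\varrho$ and $a$ are smooth, are the functions given by $b^\pm$ near the ends, and satisfy $\frac d{ds}\int a\,dt<0$.

Since $n\geq3$, the unit cotangent bundle $S^*M$ has the same fundamental group as $M$. So there is an annulus $z=\sqrt{2(\varrho-1)}\,\hat z$ with the given germs and with $\hat z$ in $S^*M$. Working in $S^*M$, take $\zeta_1,\zeta_2\in\ker\lambda$ and $\zeta_3=hZ$, where $Z$ is the Reeb field. Then $\lambda(\partial_\phi\Theta)=\eps^2(\Xi+\partial_\phi h)+O(\eps^3)$, with $\Xi$ independent of $h$. We choose $h$ so that the bracket equals its mean $\frac12d\lambda(\zeta_1,\zeta_2)$. We choose $\zeta_1,\zeta_2$, vanishing near the ends, so that this mean is $(a-a_z)/\sqrt{2(\varrho-1)}$. Replacing $\hat z$ by $\Theta|_{\phi=t/\eps^2}$ leaves $\rho\circ z$ unchanged and makes $a_z-a$ and its $s$-derivative $O(\eps)$. This completes Step 1.

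\emph{Step 2. Pointwise positivity.} Since $2n>2$, a small perturbation makes $w_z$ nowhere zero. Let $\chi(s)$ be a cut-off function which vanishes near the ends and equals $1$ outside two collars on which $z$ is a $J_g$-solution with $|w_z|<1$. By Step 1 and (\ref{stokes}), $e_z$ has positive mean on each circle. Hence there is a positive function $e_1$ with the same means, which equals $e_z$ wherever $\chi<1$. Choose $f\geq1$ with $\partial_tf=e_1-e_z$, and a unit vector field $E$ along $z$ orthogonal to $w_z$ and $J_gw_z$. Put
\[
\zeta=\chi\,(\cos\phi\,E-2f\sin\phi\,J_gE),\qquad \Theta=\exp_z(\eps\zeta+\eps^2hJ_gw_z),\qquad b=\Theta|_{\phi=s/\eps^2}.
\]
Since $\omega(w_z,\partial_\phi\zeta)=0$,
\[
e_b=e_z+\eps^{-2}\omega(\partial_t\Theta-X_H,\partial_\phi\Theta)+O(\eps)=e_z+\chi^2\Xi-|w_z|^2\partial_\phi h+O(\eps),
\]
for a new function $\Xi$ independent of $h$. By (\ref{stokes}) in the variables $(\phi,t)$ and by (\ref{osc}), the mean of $\chi^2\Xi$ in $\phi$ is $\chi^2\partial_tf=e_1-e_z$. So we can choose $h$, a multiple of $\chi^2$, such that $e_b=e_1+O(\eps)>0$.

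The loops of $b$ are $C^1$-close to those of $z$, so they remain controlled. Up to parallel transport,
\[
w_b=w_z+O(\eps),\qquad\partial_sb=\partial_sz+\eps^{-1}\partial_\phi\zeta+O(\chi^2+\eps),\qquad|\partial_\phi\zeta|\geq\chi .
\]
On the collars $\partial_sz=-J_gw_z$, so $w_z$, $\partial_sz$ and $\partial_\phi\zeta$ are mutually orthogonal. Outside the collars the term $\eps^{-1}\partial_\phi\zeta$ dominates. Therefore $|\mathsf n|/|\partial_sb|\to1$ uniformly. Moreover $e_b/|\partial_sb|$ is at most $|w_z|+o(1)$ on the collars and tends to zero elsewhere. This proves the third inequality in (\ref{br}) for small $\eps$. The first and the third inequality are invariant under reparametrization of $s$, and slowing down away from the ends gives the second one.
\end{proof}

\paragraph{Solutions near an orbit.} Let $\mathscr W$ be the set of $J_g$-solutions which are $W^{1,4}$-close to the stationary solution at an orbit $x$, on one of three domains: $(-\infty,4]\times\T$; $[0,\infty)\times\T$; or $[0,4]\times\T$ with the condition $\pi\circ u(0,\cdot)=q_x$. In each case one boundary circle is left free. The following lemma is a Runge theorem, proved by the duality argument of Lax and Malgrange \cite{lax56}.

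\begin{lem}\label{runge}
The set $\mathscr W$ is a Banach manifold of infinite dimension. The evaluation of $(u,\partial_su)$ at finitely many distinct interior points is a submersion. In the third case, the tangent vectors which realize given values at these points can be taken arbitrarily small at a given point of $\{0\}\times\T$.
\end{lem}

\begin{proof}
The linearized operator $D:W^{1,4}\to L^4$ is obtained by restricting a Fredholm problem on a longer cylinder, so its range is closed. Let $B$ be a union of small disjoint closed discs around the given points, with a half-disc for the boundary point. Let $\eta\in L^{4/3}$ be such that the functional $D^*\eta$ is supported in $B$. Extended by zero across the free boundary, $\eta$ solves the adjoint equation outside $B$. By unique continuation it vanishes there.

With $B=\emptyset$ this shows that $D$ is onto. In general, a measure on $B$ which annihilates $\ker D$ has the form $D^*\eta$, so it annihilates all solutions of $D\zeta=0$ defined near $B$. By the Hahn--Banach theorem, such local solutions are uniform limits on $B$ of elements of $\ker D$. On a small disc, $\zeta$ and $\partial_s\zeta$ can be prescribed at the centre. On the half-disc we take $\zeta=0$. Interior elliptic estimates conclude the proof.
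\end{proof}

\paragraph{The construction of the ribbons.} Let $\mathcal T$ be the set of indices $j$ of the pairs with $d\in\{0,-1\}$. In case (ii) of the Theorem we keep only those with $\act(x_j)\leq A_0$, so that $\mathcal T$ is finite. In both cases, a compact set meets only finitely many of the orbits occurring in $\mathcal T$. Indeed, in case (i) the orbits through a compact set form a compact set by completeness, and they are isolated. For $j\in\mathcal T$, let $j^-$ be the largest earlier index in $\mathcal T$ with $y_{j^-}=y_j$, if there is one.

We construct, by induction on $j\in\mathcal T$, a smooth family of maps $v_j^\theta$, $|\theta|\leq\theta_j$, which we call the $j$-th \emph{ribbon}. It is made of three pieces:
\begin{itemize}
\item The \emph{inlet}, for $s\leq3$, is a family in $\mathscr W$ near $x_j$. We use the first type of domain if $d=0$, and the third one if $d=-1$.
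\item Then comes a family of bridges.
\item The \emph{tail} is a translate of the part $s\geq2$ of $v_{j^-}^{\vartheta+\theta}$, for some $\vartheta\neq0$. If $j^-$ does not exist, we use instead a family in $\mathscr W$ of the second type near $y_j$.
\end{itemize}
The bridges agree with the inlet and with the tail near their ends. The \emph{marked part} of the ribbon is the compact annulus from $s=1$ to the end of the bridge. At each stage we may shrink the earlier $\theta_i$, and we require:
\begin{itemize}
\item[(R1)] The map $(i,\theta,s,t)\mapsto(t,v_i^\theta(s,t))$ is an immersion at the marked points. The image of a marked point has no other preimage and lies on no orbit occurring in $\mathcal T$.
\item[(R2)] No interior loop $v_j^\theta(s,\cdot)$ is Legendre or projects into an unstable manifold of $G$.
\item[(R3)] At $(\theta,s,t)=(0,5/2,0)$, the vectors $\partial_sv_j$ and $\partial_\theta v_j$ are complex linearly independent for $J_g$. If $d=-1$, then $D\pi\,\partial_sv_j^0(0,\cdot)\notin T_{q_{x_j}}W^u(q_{x_j})$.
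\end{itemize}

Here is the inductive step. If $j^-$ exists, choose $0<|\vartheta|<\theta_{j^-}/2$, and then make $\theta_{j^-}$ and $\theta_j$ smaller than $|\vartheta|/2$. Take the inlet, and the tail if it is new, to be segments $\theta\mapsto c_0+\theta c_1$ in a chart of $\mathscr W$. We take them so close to their orbits that they miss the earlier marked parts, and that for $1\leq s\leq3$ they have $|\partial_su|<1$ and loops as controlled as the orbit. We can also make the action of the inlet at $s=3$ larger than that of the tail at $s=2$. Indeed, if $j^-$ exists, the latter is less than $\act(x_{j^-})\leq\act(x_j)$ by (F1).

By Lemma \ref{runge} and the Sard--Smale theorem, a generic $(c_0,c_1)$ avoids the following events.
\begin{itemize}
\item For $\theta=0$ and $1\leq s\leq7/2$, a point of the trace coincides with another of its points, or lies on an orbit, on an earlier $v_i^0$ or on the old tail. This has codimension $2n\geq4$ and depends on at most three parameters.
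\item In the same range $\partial_su$ and $\partial_\theta u$ are linearly dependent. This has codimension $2n-1\geq3$ and depends on two parameters.
\item (R2) fails. Tested at $N$ values of $t$, this has codimension $Nn$ and depends on at most $2+\dim W^u(q)$ parameters, and $N$ is arbitrary.
\item The first part of (R3) fails. This has codimension $2n-2$.
\end{itemize}
For the second part of (R3), notice that $D\pi\,\partial_su(0,\cdot)=\nabla_tp+\nabla_qH$. Prescribing it is an ordinary differential equation for $u(0,\cdot)$, and $u(0,\cdot)$ determines $u$ by unique continuation. So the closed subset of $\mathscr W$ where this part fails injects continuously into a finite dimensional space, and it has empty interior.

Now Lemma \ref{bridge} joins inlet and tail for $\theta=0$. We extend the bridge to a family and perturb it away from its ends, using the same dimension counts. Then (R1) holds for $\theta=0$, and by compactness it holds after shrinking all the $\theta_i$. This completes the induction.

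If $\mathcal T$ is infinite, each orbit is adjacent to only finitely many bridges. By (\ref{basic}), all but finitely many orbits $x$ are $(C_0,\frac12\min\rho\circ x)$-controlled, with one constant $C_0$. So the second part of Lemma \ref{bridge} allows us to arrange:
\begin{itemize}
\item[(R4)] For all large $j$, the loops of the $j$-th bridges are $(C_0^3,r_j')$-controlled, with $r'_j\to\infty$.
\end{itemize}

We call $v_j^0$ the $j$-th \emph{core}. If infinitely many cores end at the same orbit, their parameters in each earlier ribbon converge. The limit is a map on $\R\times\T$ with unbounded image which satisfies (R2), and we call it a \emph{trunk}. Let $\Sigma^m$ be the union of the traces of the trunks, of the cores with $j\geq m$, and of the orbits occurring in $\mathcal T$. Let $B_j$ be the embedded three-manifold swept out by the $j$-th bridges at stage $j$, and put $\Sigma_j=\Sigma^1\cap B_j$. For $j\notin\mathcal T$ put $\Sigma_j=\emptyset$.

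By (R1) and (R4), $\Sigma^m$ is closed. The sets $\Sigma_j$ are compact, disjoint and locally finite, and each is a countable union of traces of bridges. The closure of $\Sigma^1\setminus\Sigma_j$ meets $\Sigma_j$ only in the end circles of these bridges.

\paragraph{Thickening.} On $B_j$ let $\mathsf s$, $\mathsf w$ and $e$ denote $\partial_sb$, $w_b$ and $e_b$. For $k\geq0$ define
\[
\K_k=\{\tau J_g\mathsf w+\xi\mid 0\leq\tau\leq1,\ |\xi|\leq1\}\quad\mbox{on }\Sigma_j\mbox{ for }j>k,\qquad \K_k=\{0\}\quad\mbox{elsewhere.}
\]
This is an error field. Indeed, on the above vectors $\ell+d\rho$ equals $(1-\tau)\ell+\tau a_b+O(|p|)$, and $\lambda$ equals $\tau\,d\rho(X_H-\partial_tb)+O(|p|)$. So (\ref{err}) follows from (\ref{basic}) and (R4).

We patch structures $J_i$ by a partition of unity $\chi_i$ as follows. Put $T=\sum\chi_iJ_i$ and $J=T(-T^2)^{-1/2}$. This is a structure, and it agrees with the $J_i$ on any invariant plane on which they all agree. The metric $\bar g=\sum\chi_ig_{J_i}$ satisfies $|\omega(\xi,\xi')|\leq|\xi|_{\bar g}|\xi'|_{\bar g}$, so $-T^2\geq I$ and $g_J\leq\bar g$. Since $\omega$ identifies covectors with vectors isometrically for every structure, patching also preserves upper bounds on the norm of a covector.

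Consider on $B_j$ the covector $\eta=(e|\mathsf s|)^{1/2}|\mathsf n|^{-2}\langle\mathsf n,\cdot\rangle$, and extend it continuously. By (\ref{br}),
\[
\eta(\mathsf s)^2=e|\mathsf s|,\qquad\eta(\mathsf w)=0,\qquad|\eta|_{J_g}<1 .
\]
There is a structure $J^j$ near $B_j$ such that $J^j\mathsf s=\mathsf w$ on $B_j$, $|\eta|_{J^j}<1$, and $J^j=J_g$ near the end circles. By patching, it is enough to find it locally. The first condition defines $J^j$ on the symplectic plane spanned by $\mathsf s$ and $\mathsf w$, where $\eta$ has squared norm $|\mathsf s|<1$. On the symplectic complement we choose $J^j$ so as to make $\eta$ small. The bridges are $J^j$-solutions.

\begin{lem}\label{thick}
Let $J$ equal $J_g$ near $\Sigma_k$ and outside a compact set. Let $J_\nu$ be obtained by patching $J^k$ and $J$, so that $J_\nu=J^k$ near $\Sigma_k$ and $J_\nu=J$ outside the $1/\nu$-neighborhood of $\Sigma_k$. Then, for every $A$,
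\[
\limsup R_A(J_\nu,\K_k)\leq R_A(J,\K_{k-1}).
\]
For large $\nu$, $J_\nu=J$ near the closure of $\Sigma^1\setminus\Sigma_k$.
\end{lem}

\begin{proof}
The last assertion holds because $J^k=J_g$ near the end circles. The $J_\nu$ are uniformly bounded. By Proposition \ref{linfty} and Lemma \ref{weak}, it is enough to show that a limit $u$ of maps $u_\nu\in\CC_A(J_\nu,\K_k)$ satisfies (a) for $(J,\K_{k-1})$ on the preimage of $\Sigma_k$.

On a fixed neighborhood of $\Sigma_k$ we have $\K_k=0$ and $|\eta|_{J_\nu}<1$. There $\partial_su_\nu$ and $w_{u_\nu}$ are $g_{J_\nu}$-orthogonal, and both have squared length $e_{u_\nu}$. Hence
\[
\eta(\partial_su_\nu)^2+\eta(w_{u_\nu})^2\leq e_{u_\nu}.
\]
The left-hand side is weakly lower semicontinuous and $e_{u_\nu}\to e_u$, so $u$ satisfies the same inequality.

The derivatives of a Sobolev map are tangent to a submanifold almost everywhere on its preimage. So almost everywhere on the preimage of $\Sigma_k$ we have $\partial_su=\alpha\mathsf s$ and $w_u=\mathsf w+\beta\mathsf s$, for some real $\alpha,\beta$. The inequality becomes $(\alpha^2+\beta^2)e|\mathsf s|\leq\alpha e$, whence $(\alpha^2+\beta^2)^{1/2}|\mathsf s|\leq1$. Therefore
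\[
\partial_su+J_gw_u=J_g\mathsf w+(\alpha\mathsf s+\beta J_g\mathsf s)\in\K_{k-1}(t,u).\qedhere
\]
\end{proof}

\section{Prescribing one coefficient}\label{secone}

In this section $(x,y)$ is the $m$-th pair. We fix a number $r$ and a structure $J$ such that:
\begin{itemize}
\item[(H1)] $J$ is regular for the first $m-1$ pairs.
\item[(H2)] For all structures close to $J$ and equal to it outside $\{\rho\leq r\}$, the elements of the essential spaces of the first $m$ pairs take values in $\{\rho<r\}$.
\item[(H3)] Near each point of $\Sigma^m\cap\{\rho\leq r\}$, $J$ equals $J^j$ if the point is in $\Sigma_j$, and $J_g$ otherwise. If $m\in\mathcal T$, the $m$-th ribbon lies in $\{\rho<r\}$.
\end{itemize}
Thus the cores with $j\geq m$ and the trunks are $J$-solutions in $\{\rho\leq r\}$. If $m\in\mathcal T$, then for small $\theta$ the maps $v_m^\theta$ belong to the space
\[
\mathscr N=\M_\partial(x,y)\quad\mbox{if }d=0,\qquad\mathscr N=\M_\Phi(x,y)\quad\mbox{if }d=-1,
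\]
whose virtual dimension is $-1$. All the perturbations below are small and have compact support in $\{\rho<r\}$, so they preserve (H1) and (H2).

\paragraph{Transversality away from the cores.}

\begin{lem}\label{trans}
Let $m'\in\{m,m+1\}$, and assume that the trunks and the cores with $j\geq m'$ are $J$-solutions in $\{\rho\leq r\}$. Let $\mathscr Z$ be a compact subset of an essential space of $(x,y)$, which does not contain $v_m^0$ if $m'=m$. Then an arbitrarily small perturbation of $J$, supported outside $\Sigma^{m'}$, makes all the solutions near $\mathscr Z$ regular.
\end{lem}

\begin{proof}
Let $u\in\mathscr Z$ be defined on $I\times\T$. We claim that its trace is not contained in $\Sigma^{m'}$. Suppose that it is. The interior zeros of the $s$-derivative of a non-stationary solution are isolated \cite{fhs95}. So by Baire's theorem every open subset of $I\times\T$ contains a smaller one on which $u=v(\varphi(s,t),t)$. Here $v$ is a core or a trunk, $\varphi$ is smooth and $\partial_sv\neq0$. Equation (\ref{floer}) gives
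\[
(\partial_s\varphi-1)\,\partial_sv+\partial_t\varphi\,J\partial_sv=0,
\]
so $\varphi-s$ is constant. After a translation, $v$ is defined on $I'\times\T$ with $\sup I'=\infty$, and $u=v$ over $I\cap I'$ by unique continuation.

By (R2), no end point of $I$ is interior to $I'$. Suppose that $I'$ has a left end point interior to $I$. Repeating the argument to the left of this point, we find a core or trunk with an interior loop which projects to a critical point, against (R2). So $I=I'$ and $u=v$. Trunks are unbounded and a core determines its pair, so $m'=m$ and $u=v_m^0$. This contradiction proves the claim.

Next, the points at which $\partial_su\neq0$ and $u(s,t)$ differs from all other values and limits of $u(\cdot,t)$ form an open dense set. For cylinders this is \cite[Theorem 4.3]{fhs95}. For the other domains it follows in the same way: otherwise the above argument shows that $u$ agrees with a non-trivial translate of itself, whereas its action is strictly decreasing. Hence one such point is mapped outside $\Sigma^{m'}$.

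Consider an element of the cokernel at $u$ which annihilates all the variations of $J$ supported near this point. Its interior component vanishes on an open set, hence everywhere. Then its boundary component vanishes too, because the linearized boundary conditions have dense range. So finitely many variations supported outside $\Sigma^{m'}$ span the cokernels at all points of $\mathscr Z$, and Sard's theorem applies.
\end{proof}

\paragraph{Winding around a ribbon.}

\begin{prop}\label{one}
There are structures arbitrarily $C^\infty$-close to $J$, which differ from $J$ only on a compact subset of $\{\rho<r\}\setminus\Sigma^{m+1}$ and are regular for the first $m$ pairs. If $m\in\mathcal T$, one can in addition give any integer value to the signed count of $\M_\Psi(x,y)$ when $d=0$, and of $\M_P(x,y)$ when $d=-1$.
\end{prop}

\begin{proof}
For $m\notin\mathcal T$ this follows from (S2) and Lemma \ref{trans}. Let $m\in\mathcal T$. Write $v^\theta=v_m^\theta$ and $v=v^0$, and let $\M$ be the space whose count is to be prescribed. If $d=-1$, we first use Lemma \ref{trans} to make $\M_\partial(x,y)$ and $\M_\Psi(x,y)$ empty, which is an open condition. In both cases $\mathscr N$ is then compact. We shrink the range of $\theta$ whenever necessary.

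Let $O\subset\T\times T^*M$ be a small ball around the point in (R3). By (R1) we may assume that $O$ misses $\Sigma^{m+1}$ and meets the ribbon in one embedded sheet, on which $\partial_sv^\theta$ and $\partial_\theta v^\theta$ are complex independent. Let $\tau$ be a function on $O$ which equals $\theta$ on this sheet. Let $D$ be the linearization at $v$ of the problem defining $\mathscr N$, taken modulo translations if $d=0$. It has index $-1$, and $\partial_\theta v$ is in its kernel.

\emph{Step 1. We may assume that $\dim\ker D=1$.} Let $\xi\in\ker D$ be of the form $\alpha\,\partial_sv+\beta\,\partial_\theta v$ over $O$, with real functions $\alpha,\beta$. Then
\[
(\partial_s\alpha+\partial_t\alpha\,J)\,\partial_sv+(\partial_s\beta+\partial_t\beta\,J)\,\partial_\theta v=0,
\]
so $\alpha$ and $\beta$ are constant. By unique continuation the formula for $\xi$ holds everywhere. If $d=-1$, (R3) forces $\alpha=0$. In both cases $\xi$ represents a multiple of $\partial_\theta v$.

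So if $\dim\ker D>1$, some $\xi\in\ker D$ is not tangent to the sheet at some point. Let $h$ be a function supported near this point and vanishing on the sheet, and let $Y$ be a variation of $J$. The variation $hY$ keeps all the $v^\theta$ as solutions and adds to $D$ the term $dh(\cdot)\,Yw_v$. For suitable $h$ and $Y$, the value of this term on $\xi$ pairs non-trivially with a given non-zero element of the cokernel. Hence a small multiple of $hY$ lowers $\dim\ker D$. We repeat this finitely many times.

\emph{Step 2. An exact local model.} The cokernel of $D$ now has dimension two. Choose variations $Y_1,Y_2$ supported in $O$ such that $Y_1w_v$ and $Y_2w_v$ span it. Let $J[Y]=J\exp(-JY)$ be the usual chart of the space of structures. For a small function $\kappa:\R\to\R^2$ put
\[
Y_\kappa=\kappa_1(\tau)Y_1+\kappa_2(\tau)Y_2 .
\]
Consider the pairs $(c,u)$ near $(0,v)$ such that $c\in\R^2$ and $u$ belongs to $\mathscr N$ for the structure $J[Y_{\kappa-c}]$. By the implicit function theorem they form a regular arc, in a neighborhood which does not depend on the small function $\kappa$. The pairs $(\kappa(\theta),v^\theta)$ are of this kind, because $Y_{\kappa-\kappa(\theta)}$ vanishes along $v^\theta$. So they are the whole arc. Consequently, the elements of $\mathscr N$ near $v$ for $J[Y_\kappa]$ are exactly the $v^\theta$ with $\kappa(\theta)=0$.

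Take $\kappa^0(\theta)=(\eps e^{-1/\theta^2},0)$ with $\eps>0$ small. Then $v$ is an isolated point of $\mathscr N$. By Lemma \ref{trans}, there is a small variation $Y'$, supported outside $\Sigma^m$, such that $\mathscr N=\{v\}$ for $J[Y_{\kappa^0}+Y']$. Put $J_\kappa=J[Y_\kappa+Y']$. Let $\mathcal V$ be a small convex $C^\infty$-neighborhood of $\kappa^0$ among the functions which equal $\kappa^0$ outside a short interval around $0$. For $\kappa\in\mathcal V$, compactness forces all the elements of $\mathscr N$ to be close to $v$, where $Y'$ vanishes. Hence
\begin{equation}\label{model}
\mathscr N=\{v^\theta\mid\kappa(\theta)=0\}\quad\mbox{for the structure }J_\kappa,\qquad\forall\kappa\in\mathcal V .
\end{equation}

\emph{Step 3. The count.} Let $\kappa\in\mathcal V$ be nowhere zero. It has an integer winding number $\mathrm{wind}\,\kappa$ around the origin. By (\ref{model}), all the spaces of $(x,y)$ of negative virtual dimension are empty. By (S2) and Lemma \ref{trans} with $m'=m+1$, an arbitrarily small perturbation of $J_\kappa$ is regular for $(x,y)$. The signed count $N(\kappa)$ of $\M$ does not depend on this perturbation.

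Join two such functions by a path $\kappa^\delta$ in $\mathcal V$, $\delta\in[1,2]$, such that $(\delta,\theta)\mapsto\kappa^\delta(\theta)$ is transverse to zero. After a small perturbation of the path $J_{\kappa^\delta}$, the parametrized space $\M$ is a one-manifold. Chains which involve earlier pairs or flow lines of $G$ have regular components, and they are excluded by their indices. So by (F2) and (F3) the ends of this one-manifold correspond bijectively to the chains formed by an element of the parametrized space $\mathscr N$ and the stationary negative half-cylinder at $y$. Thus they correspond to the zeros of $\kappa^\delta(\theta)$.

By Step 2, the parametrized space $\mathscr N$ is the zero set of $c=\kappa^\delta(\theta)$ on a regular connected surface with coordinates $(\delta,\theta)$. The determinant line orients this surface, and the sign coming from the local system is constant on it. So the signs of the ends are the local degrees of $c$, up to one overall sign. Therefore
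\[
N(\kappa^2)-N(\kappa^1)=\pm(\mathrm{wind}\,\kappa^2-\mathrm{wind}\,\kappa^1),
\]
with a fixed sign.

It remains to see that every winding number occurs in $\mathcal V$. Since $\kappa^0$ is flat at $0$, the set $\mathcal V$ contains a function $(f,0)$ where $f\geq0$ vanishes exactly on a short interval. To it we add a small multiple of a compactly supported function which makes any given number of turns around the origin on this interval and points along the positive first axis near its ends and outside it.
\end{proof}

\section{Proof of statements (i) and (ii)}\label{secproof}

The coefficients of $U_0$ and $P_0$ which have to be realized are indexed by $\mathcal T$. Fix disjoint, locally finite compact neighborhoods of the sets $\Sigma_j$, on which the $J^j$ are defined. Fix a continuous function $\Gamma>1$ such that $g_{J^j}<\Gamma g_{J_g}$ on them. All our structures will satisfy $g_J<\Gamma g_{J_g}$. By Lemma \ref{short} there are numbers $A_m$ such that, whenever $g_J\leq\Gamma g_{J_g}$, the essential spaces of the first $m$ pairs are contained in $\CC_{A_m}(J,0)$.

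\paragraph{The induction.} Starting with $J_0=J_g$ and $k_0=r_0=0$, we construct structures $J_m$, integers $k_m$ and numbers $r_m\to\infty$ such that:
\begin{enumerate}
\item[(1)] For $j>k_m$, the set $\Sigma_j$ misses $\{\rho\leq r_m\}$, and $J_m=J_g$ near it. Also $J_m=J_g$ outside a compact set.
\item[(2)] Near a point of $\Sigma^{m+1}$, $J_m$ equals $J^j$ if the point is in $\Sigma_j$ with $j\leq k_m$, and $J_g$ otherwise.
\item[(3)] $R_{A_i}(J_m,\K_{k_m})<r_i$ for $1\leq i\leq m$.
\item[(4)] $J_m$ is regular for the first $m$ pairs, and the coefficients with index $j\in\mathcal T$, $j\leq m$, have the prescribed values.
\end{enumerate}

Assume that stage $m-1$ is done. By Proposition \ref{linfty} we can choose
\[
r_m>\max\bigl\{r_{m-1}+1,\ R_{A_m}(J_{m-1},\K_{k_{m-1}})\bigr\},
\]
so large that the $m$-th ribbon, if there is one, lies in $\{\rho<r_m\}$. Choose $k_m\geq k_{m-1}$ such that $\Sigma_j$ misses $\{\rho\leq r_m\}$ for $j>k_m$.

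Apply Lemma \ref{thick} successively for $k=k_{m-1}+1,\dots,k_m$, each time with $\nu$ so large that the $m$ strict bounds in (3) are kept. The structure does not change near $\{\rho\leq r_{m-1}\}$. So the essential spaces of the first $m-1$ pairs do not change either. Now (H1)--(H3) hold with $r=r_m$, where (H2) follows from (3) and (\ref{usc}). Proposition \ref{one} gives $J_m$. If this last perturbation is small enough, it preserves (3) by (\ref{usc}), and the earlier coefficients by (S1).

\paragraph{The limit.} Consider the following two properties of a structure $J$. They depend only on $J$ near $\{\rho\leq r_m\}$, and they hold for $J_m$.
\begin{itemize}
\item For $i\leq m$, every element of $\CC_{A_i}(J,0)$ with values in $\{\rho\leq r_m\}$ has $\sup\rho\circ u<r_i$.
\item The parts of the essential spaces of the first $m$ pairs which lie in $\{\rho\leq r_m\}$ are regular and have the prescribed counts.
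\end{itemize}
By Lemma \ref{weak} and (S1), they hold in a $C^\infty$-neighborhood of $J_m$ over this compact set. The later thickenings do not touch the set, and the later perturbations can be taken as small as we wish. So we can arrange that $J_m$ converges in $C^\infty_{\rm loc}$ to a structure $J$ which has both properties for every $m$.

An element of an essential space of the $i$-th pair for $J$ has bounded image. Hence it lies in $\{\rho\leq r_m\}$ for some $m\geq i$, and then in $\{\rho<r_i\}$ by the first property. So $J$ is admissible. By the second property it is regular and realizes all the coefficients indexed by $\mathcal T$. This proves (i) and (ii), and the Corollary follows from (\ref{AS}). \hfill$\Box$

\begin{rem}
Completeness was used only to know that each compact set meets finitely many orbits. The hypothesis $n\geq3$ was used only in Lemma \ref{bridge}. So (i) holds also for $n=2$ if, outside a finite set of orbits, freely homotopic orbits are freely homotopic in the complement of the zero section.
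\end{rem}

\section{Low dimensions}\label{seclow}

We now prove (iii). Let $x,y,z$ be freely homotopic orbits with $\mu(x)=\mu(y)=\mu(z)-1$ and $\act(y)<\act(x)$, such that $q_x$ occurs in $\partial^Mq_z$. Let $U_0x=c\,q_y$, and let $U_0$ vanish on the other generators. If $\Psi=\mathcal L+U_0$, the coefficient of $y$ in $\partial^Fz=\Psi^{-1}\partial^M\Psi z$ is a non-constant affine function of $c$. So for a suitable integer $c$, any $J$ which realizes $U_0$ has a Floer cylinder from $z$ to $y$.

Such triples arise from two non-degenerate critical circles of $\mathbb S$ with the same homotopy class, index and action. We perturb the first circle by a small function with two minima and two maxima, and take for $x$ a minimum and for $z$ the lower maximum. We take for $y$ the minimum on the second circle, and push it slightly lower. A further generic perturbation makes all the orbits non-degenerate.

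\paragraph{The circle.} Let $M=\T$ and start from $H=p^2/2+\frac12\cos4\pi q$. The period of the oscillations around the two centres $(\pm1/4,0)$ increases, with non-zero derivative, from $1/\sqrt2$ to infinity. So the centres are non-degenerate orbits, and each is surrounded by a non-degenerate circle of one-periodic orbits. The two circles are exchanged by $q\mapsto q+1/2$. Perturb as above, and suppose that there is a Floer cylinder from $z$ to $y$, for any $J$.

Lift it to $\R^2$. Its winding number around the centre enclosed by $z$ changes from $\epsilon=\pm1$ to $0$. Its winding number around the centre enclosed by $y$ changes from $0$ to $\epsilon$. These changes are, with the same sign convention, the intersection numbers of its graph with the graphs of two stationary solutions. The graphs are pseudo-holomorphic curves in a four-manifold, so opposite signs contradict positivity of intersections \cite{ms12}. Thus (ii) fails for $n=1$.

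\paragraph{The two-torus.} Give $M=\T^2$ a metric with a simple contractible closed geodesic $\gamma$ along which the curvature is negative, and start from $H=|p|^2/2$. For $k\geq1$, the iterates $\gamma^k$ and $\gamma^{-k}$ give non-degenerate circles of local minima with the same action. Their rotation numbers are different, so the corresponding orbits are not freely homotopic in the complement of the zero section.

Perturb $H$ as above near all these circles, by amounts so small that (\ref{hyp}) holds and $|\partial_tH|\leq1$. The flow is then complete. We obtain triples $x_k,y_k,z_k$ with $\act(z_k)-\act(y_k)<1/k$ and $\act(y_k)\to\infty$. Define $U_0x_k=c_kq_{y_k}$ for all $k$, with suitable integers $c_k$. If (i) were true, a single $J$ would have Floer cylinders $u_k$ from $z_k$ to $y_k$ for all $k$. Each of them meets the zero section, say at a point $(0,t_k)$, and has energy less than $1/k$.

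Let $K$ be a compact neighborhood of all the orbit segments which leave the zero section and last for time at most one. Apply the monotonicity lemma and the mean value inequality \cite{ms12} to the graph of $u_k$; they involve only $J$ near $K$. They show that $|w_{u_k}|\to0$ uniformly on $u_k^{-1}(K)$. By Gronwall's lemma, for large $k$ the loop $u_k(0,\cdot)$ stays in $K$ and has bounded derivative. Hence its action is bounded. But this action is at least $\act(y_k)$, a contradiction. Thus (i) fails for $n=2$, and the Theorem is proved. \hfill$\Box$

\begin{rem}\label{quant}
Let $n\geq2$ and take a triple as at the beginning of this section with $\mu(x)=0$. For instance, $x$ and $y$ can be the two local maxima, of different heights, of a small potential $V$ having exactly two, with $H=|p|^2/2+V$. By (ii) there are structures $J$ for which $\partial^Fz$ has an arbitrarily large coefficient. A critical point of index one has only two outgoing flow lines. So for such a $J$, no choice of $G$ makes the Legendre transform a chain map.
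\end{rem}

\end{document}
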